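# Full Higher-Order Unification without Guessing Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The procedure of Vukmirović, Bentkamp, and Nummelin enumerates complete sets of higher-order unifiers, but its iteration rule guesses a sequence of arbitrary types and therefore branches infinitely. We give a variant in which this sequence is always empty. Its search is finitely branching and uses only parameter types that come from the problem. The omitted binders are restored afterwards by one call to pattern unification per solution. This last step is unnecessary for second-order problems. It cannot be omitted at third order, where we exhibit an equation all of whose complete sets of unifiers have unbounded order. We also show that minimal complete sets of unifiers can fail to exist already at second order.

## 1. Introduction

Higher-order unification asks for substitutions that make simply typed λ-terms equal. Many applications need only Huet's preunification [Hue75], which leaves pairs of variable-headed terms unsolved. Others, such as λ-superposition, need a complete set of unifiers (CSU), which must cover the solutions of these *flex-flex* pairs as well.

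The classical procedure for this task is that of Jensen and Pietrzykowski (JP) [JP76]. Vukmirović, Bentkamp, and Nummelin (VBN) pruned its search space, integrated decision procedures as oracles, and proved the result complete [VBN21, Theorem 4.1]. Both procedures depend on the *iteration* binding

$$F\mapsto\lambda\bar x.\,H\,\bar x\,\bigl(\lambda\bar y.\,x_i\,(G_1\,\bar x\,\bar y)\cdots(G_m\,\bar x\,\bar y)\bigr),$$

in which the number and the types of the variables $\bar y$ must be guessed. A single node thus has infinitely many children, and the search visits types unrelated to the problem. VBN reach finite branching only in a variant that gives up completeness.

We describe a procedure that never guesses $\bar y$ (Section 3) and strengthen VBN's completeness theorem accordingly (Section 4).

First, the search is finitely branching for every problem, selection function, and choice of oracles. Without oracles, it has a subformula property and never exceeds the order of the problem. Moreover, a unifier of size $N$ is covered after at most $6N$ bindings, whatever types it uses.

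Second, everything that $\bar y$ contributes is recovered after the search. Each solution has a canonical *lifting*, computed by pattern unification, in which opaque types stand for sequences of binders. Expanding the opaque types along one fixed sequence yields a CSU in the usual sense.

Third, second-order problems need no lifting. For them, VBN's procedure stays complete if iteration is merely allowed to duplicate a parameter.

Last, we show that two natural further improvements are impossible (Section 5). At third order, no bound on the order of $\bar y$ preserves the completeness of VBN's procedure, so the expansions cannot be avoided. And no complete procedure is free of redundancy, even at second order.

## 2. Background

We work in the simply typed λ-calculus with at most countably many base types. In a type $\alpha_1\to\cdots\to\alpha_n\to\beta$, the result type $\beta$ is a base type. Base types have *order* 1. For $n>0$, the order of this type is one more than the largest order of an $\alpha_i$.

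Terms are kept in η-long β-normal form, although we write variables without η-expansion. A term $\lambda\bar x.\,a\,\bar t$ has *parameters* $\bar x$, *body* $a\,\bar t$, and *head* $a$. It is *flex* if $a$ is a free variable and *rigid* otherwise. Its *size* is the number of head occurrences in it. Free variables are written $F,G,\dots$ and constants $\mathsf a,\mathsf c,\dots$. A *closed* term has no loose bound variables but may have free variables.

A *problem* $E$ is a finite multiset of constraints $s\overset?=t$. It has *order* $n$ if its free variables have order at most $n$ and its constants have order at most $n+1$. A *binder constant* is a constant of order at least 3.

For unifiers of $E$, we write $\rho\preceq\sigma$ if there is a $\theta$ with $\rho X=\theta\sigma X$ for all free variables $X$ of $E$. A *CSU* is a set $U$ of unifiers such that every unifier $\rho$ satisfies $\rho\preceq\sigma$ for some $\sigma\in U$. After renaming the free variables in the range of each $\sigma$ to auxiliary variables, this is the notion used in [VBN21]. A *most general unifier* (MGU) is the element of a one-element CSU. The size $|\rho|$ is the total size of the terms $\rho X$ for $X$ in $E$.

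We use the flex-flex case of pattern unification.

**Lemma 2.1** ([Mil91, Nip93])**.** *Let $\bar e$ and $\bar e'$ each be a list of distinct bound variables, and let $L$ be fresh. The constraint $\lambda\bar v.\,M\,\bar e\overset?=\lambda\bar v.\,N\,\bar e'$ has the following MGU.*

- *If $M\ne N$, it is $\{M\mapsto\lambda\bar e.\,L\,\bar d,\ N\mapsto\lambda\bar e'.\,L\,\bar d\}$, where $\bar d$ lists the variables common to $\bar e$ and $\bar e'$.*
- *If $M=N$, it is $\{M\mapsto\lambda\bar e.\,L\,\bar d\}$, where $\bar d$ lists the $e_i$ with $e_i=e'_i$.*

*A finite system of such constraints has an MGU, obtained by solving them one after another.*

## 3. The Unification Procedure

Given a problem $E_0$, the procedure builds a tree with root $(E_0,\mathrm{id})$. A selection function picks a constraint in each node $(E,\sigma)$. Some variables are *marked*, as defined below, and a constraint is marked if it contains a marked variable. The transitions follow [VBN21], except that we normalize and substitute eagerly.

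- **Succeed.** $(\varnothing,\sigma)$ yields the *leaf* $\sigma$.
- **Fail.** The branch fails if the selected constraint has different rigid heads.
- **Delete.** An unmarked selected constraint $s\overset?=s$ is removed.
- **OracleSucc.** If the selected constraint is unmarked and an oracle returns a finite CSU for it, the constraint is removed. Each unifier in that CSU gives a child, in which it is applied to $E$ and $\sigma$.
- **OracleFail.** The branch fails if an oracle shows that the selected constraint has no unifier.
- **Decompose.** A selected constraint $\lambda\bar v.\,a\,\bar s\overset?=\lambda\bar v.\,a\,\bar t$, with $a$ flex or rigid, is replaced by the constraints $\lambda\bar v.\,s_i\overset?=\lambda\bar v.\,t_i$.
- **Bind.** Each binding $\delta$ offered for the selected constraint gives a child $(\delta E,\delta\sigma)$.

Each of the first five transitions takes precedence over all later ones. Decompose and Bind are applied in parallel. Oracles return idempotent substitutions that involve only the symbols of their input and fresh variables.

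In the following bindings, $F$ has parameters $\bar x=x_1\dots x_n$. All variables on the right-hand sides are fresh and of the appropriate types.

- **Imitation** of a constant $a$, or **projection** to a parameter $a$:
$$F\mapsto\lambda\bar x.\,a\,(F_1\,\bar x)\cdots(F_m\,\bar x).$$
A projection is *JP-style* if $m=0$.
- **Elimination**, for a proper subsequence $\bar x'$ of $\bar x$:
$$F\mapsto\lambda\bar x.\,G\,\bar x'.$$
Here $G$ is called an *elimination variable*.
- **Identification** of $F$ with a variable $G\neq F$ with parameters $y_1\dots y_m$:
$$F\mapsto\lambda\bar x.\,H\,\bar x\,(F_1\,\bar x)\cdots(F_m\,\bar x),\qquad G\mapsto\lambda\bar y.\,H\,(G_1\,\bar y)\cdots(G_n\,\bar y)\,\bar y.$$
Here $H$ is called an *identification variable*.
- **Iteration** of $a$:
$$F\mapsto\lambda\bar x.\,H\,\bar x\,\bigl(a\,(G_1\,\bar x)\cdots(G_m\,\bar x)\bigr).$$
Here $a$ is a parameter of $F$. If $F$ has a parameter of functional type, $a$ may also be a binder constant of $E_0$. The iteration is *proper* if $m>0$.

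The bindings offered depend on the heads of the selected constraint.

- For a rigid-rigid constraint, none are offered.
- For a flex-rigid constraint with flex head $F$, we offer the imitation of the rigid head if that is a constant. We also offer all projections, unless $F$ is an identification variable.
- For different flex heads, we offer their identification, all iterations for either head, and all JP-style projections for heads that are not identification variables.
- For equal flex heads, we offer all eliminations and all proper iterations. If the head is an elimination variable, we offer nothing.

A fresh variable is *marked* if it is introduced by a proper iteration or by a binding that maps a marked variable. A leaf is *marked* if a proper iteration occurs on its branch.

### Lifting

An *opaque type* $\epsilon$ is a new base type that is used only as an argument type. Its only terms are bound variables, called *names*. An *expansion* $\xi$ assigns to each opaque type a finite sequence of ordinary types.

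The term $t[\xi]$ results from $t$ by replacing each name of type $\epsilon$ with a block of distinct variables of types $\xi(\epsilon)$. This is done both where the name is bound and where it is passed, and free variables are retyped accordingly. Expansion commutes with substitution and normalization.

Fix a list $\tau_1,\tau_2,\dots$ in which every ordinary type appears infinitely often. Let $\xi_k$ assign $\tau_1\dots\tau_k$ to every opaque type.

The *lifting* $\hat\sigma$ of a unifier $\sigma$ of $E_0$ is computed in two steps.

**Step 1: add all dependencies.** Consider the terms $\sigma X$ for all $X$ in $E_0$. For each free variable $K$ in them and each argument position $i$ of $K$ of base type, take an opaque type $\epsilon_{K,i}$. Working top-down, replace each occurrence $p$ of a subterm $K\,t_1\cdots t_n$ by

$$K_p\,\bar e\;t_1'\cdots t_n'.$$

Here $K_p$ is a fresh variable private to this occurrence, and $\bar e$ lists all names bound above it. If $t_i$ has base type, then $t_i'=\lambda e_i.\,t_i$ for a new name $e_i:\epsilon_{K,i}$. Otherwise $t_i'=t_i$. Call the result $\sigma^\circ$.

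**Step 2: remove the forbidden dependencies.** Let $s\overset?=t$ be in $E_0$. Name abstractions are arguments of free variables, so they are never contracted. In the normal forms $\sigma^\circ s$ and $\sigma^\circ t$, they therefore still sit exactly at the arguments described in Step 1, and every $K_p$ is still applied to distinct names.

Erasing the names and the indices $p$ gives $\sigma s=\sigma t$. Hence the two terms can differ only in their variable heads and the name arguments of those heads. Each position with a variable head thus yields a constraint $K_p\,\bar e\overset?=K_q\,\bar e'$ under the names in scope.

Let $\mu$ be the MGU that Lemma 2.1 gives for all these constraints, and put $\hat\sigma=\mu\sigma^\circ$. By construction, $\hat\sigma$ unifies $E_0$, and so does every expansion of it.

**Example 3.1.** Over a base type $\iota$, consider

$$\lambda v.\,F\,(\lambda x.\,v)\ \overset?=\ \lambda v.\,A\,(B\,v)\tag{1}$$

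with $F:(\iota\to\iota)\to\iota$ and $A,B:\iota\to\iota$. It has the unifier $\sigma=\{F\mapsto\lambda z.\,P\,(Q\,(z\,(R\,z))),\ A\mapsto P,\ B\mapsto Q\}$. Step 1 gives

$$F\mapsto\lambda z.\,P_1\,(\lambda e.\,Q_1\,e\,(\lambda e'.\,z\,(R_1\,e\,e'\,z))),\quad A\mapsto\lambda x.\,P_2\,(\lambda e.\,x),\quad B\mapsto\lambda x.\,Q_2\,(\lambda e'.\,x).$$

The constraints of Step 2 are $P_1\overset?=P_2$ and $Q_1\,e\overset?=Q_2$. Up to renaming, $\hat\sigma$ is therefore

$$F\mapsto\lambda z.\,P\,(\lambda e.\,Q\,(\lambda e'.\,z\,(R\,e\,e'\,z))),\quad A\mapsto\lambda x.\,P\,(\lambda e.\,x),\quad B\mapsto\lambda x.\,Q\,(\lambda e'.\,x).$$

### Comparison with the VBN Procedure

There are three differences in the search.

1. Our iteration has no variables $\bar y$.
2. The finitely many binder constants of the input can be iterated. Their binders cannot be left to lifting, because they may have to match binders of the input. If there are no such constants, all our bindings are VBN bindings.
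3. Delete and OracleSucc are not applied to marked constraints. Equal marked terms may stand for different terms, such as $G\,e$ and $G\,e'$, once the omitted binders are restored.

All three differences arise only at or below nodes where VBN's procedure branches infinitely. Whenever VBN's tree is finite, ours is the same tree and has no marked leaves.

## 4. Proof of Completeness

**Theorem 4.1.** *For every problem $E_0$, selection function, and choice of oracles, the tree is finitely branching, and*

$$\{\sigma\mid\sigma\text{ an unmarked leaf}\}\ \cup\ \{\hat\sigma[\xi_k]\mid\sigma\text{ a marked leaf},\ k\ge0\}$$

*is a CSU of $E_0$. If no oracles are used, then in addition:*

1. *Every unifier $\rho_0$ is covered by a leaf whose branch has at most $6|\rho_0|$ Bind steps.*
2. *The parameter and result types of every variable in the tree are subexpressions of the types of the free variables and constants of $E_0$. If $E_0$ has order $n$, all these variables have order at most $n$.*

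As in [JP76, VBN21], we let a remainder of $\rho_0$ guide us down the tree. The remainder may need binders that our bindings do not create. We therefore record these binders in an *annotated* copy of the derivation. We first show that lifting recovers every annotation of a leaf. We then show that some branch can always be annotated so as to reach $\rho_0$.

**Definition 4.2.** An *annotation* of a variable $X:\alpha_1\to\cdots\to\alpha_n\to\beta$ consists of a sequence of types $\bar\tau$ and, for each base type $\alpha_i$, a sequence of types $\bar\tau_i$. It is represented by a variable

$$\tilde X:\bar\tau\to\tilde\alpha_1\to\cdots\to\tilde\alpha_n\to\beta,$$

where $\tilde\alpha_i=\bar\tau_i\to\alpha_i$ if $\alpha_i$ is a base type and $\tilde\alpha_i=\alpha_i$ otherwise. The annotation is *trivial* if all these sequences are empty, and then $\tilde X=X$.

Given one annotation for each free variable, we annotate a term by replacing each subterm $X\,\bar t$ with $\tilde X\,\bar d\,\tilde t_1\cdots\tilde t_n$. Each argument of base type receives new binders of types $\bar\tau_i$, and $\bar d$ is a list of new variables that are in scope. The new variables are called *extra*, and they occur only in such lists. An annotated constraint may also bind extra variables in its common λ-prefix. We write $|t|$ for the term obtained by erasing the annotation of $t$.

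Annotated terms are ordinary terms. The substitutions $\tilde\delta$ that we apply to them only ever cause extra variables to be replaced by extra variables. They therefore produce annotated terms and commute with erasure.

**Lemma 4.3.** *Let $\sigma$ unify $E_0$, and let $\tilde\sigma$ be obtained by annotating the terms $\sigma X$ for $X$ in $E_0$. If $\tilde\sigma$ also unifies $E_0$, then $\tilde\sigma\preceq\hat\sigma[\xi_k]$ for all large $k$.*

*Proof.* Let $\xi(\epsilon_{K,i})$ be the sequence $\bar\tau_i$ in the annotation of $K$. At an occurrence $p$, the expanded names $\bar w$ in scope in $\sigma^\circ[\xi]$ are then exactly the extra variables in scope in $\tilde\sigma$. If $\tilde\sigma$ has $\tilde K\,\bar d$ at $p$, let $\theta^\circ$ map $K_p[\xi]$ to $\lambda\bar w.\,\tilde K\,\bar d$. Then $\theta^\circ(\sigma^\circ[\xi])=\tilde\sigma$.

Let $s\overset?=t$ be in $E_0$. Applied to $(\sigma^\circ s)[\xi]$ and $(\sigma^\circ t)[\xi]$, the substitution $\theta^\circ$ changes only the variable heads and their expanded name arguments. The results are $\tilde\sigma s$ and $\tilde\sigma t$, which are equal. Hence $\theta^\circ$ solves the expansions of all constraints of Step 2.

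Distinct names expand to disjoint blocks. The expansion of each step of Lemma 2.1 is therefore the corresponding step for the expanded constraint, and $\mu[\xi]$ is an MGU of the expanded system. So $\theta^\circ$ factors through $\mu[\xi]$, which gives $\tilde\sigma\preceq\hat\sigma[\xi]$.

For large $k$, each $\xi(\epsilon)$ is a subsequence of $\tau_1\dots\tau_k$. Fix such embeddings, and call the other positions of a block *surplus*. For each free variable $M$ of $\hat\sigma$, map $M[\xi_k]$ to the term that calls $M[\xi]$, ignores its own surplus arguments, and fills the surplus positions of its parameters with arbitrary free variables. In $\hat\sigma[\xi_k]$, surplus variables are passed only in surplus positions. This substitution therefore turns $\hat\sigma[\xi_k]$ into $\hat\sigma[\xi]$. ∎

Now fix a unifier $\rho_0$ of $E_0$. For each base type $\beta$, reserve a free variable $Z_\beta$ that occurs in no $\rho_0X$ with $X$ in $E_0$. A variable is *current* at a node if it belongs to $E_0$ or was introduced on the branch, and it has not been mapped since.

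A *remainder* $\rho$ assigns to each annotated current variable a term

$$\rho\tilde X=\lambda\bar e\,\bar x.\,u,$$

where $\bar e$ are the *extra* parameters and $\bar x$ the *regular* ones. We use the following terminology for such a term.

- A regular parameter $x_i$ is *basic* if $\alpha_i$ is a base type and *functional* otherwise.
- A basic parameter with nonempty $\bar\tau_i$ is a *hole*. We regard a hole together with its arguments as a single occurrence without proper subterms.
- A symbol in $u$ is *foreign* if it is a free variable, a constant not in $E_0$, an extra parameter, or a variable bound in the λ-prefix of an argument of a foreign head.

**Definition 4.4.** A *state* consists of a node $(E,\sigma)$, annotations of its current variables, annotations $\tilde E$ and $\tilde\sigma$ of $E$ and of $\sigma$ on the variables of $E_0$, and a remainder $\rho$. It must satisfy these invariants:

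- **(I1)** Unmarked variables are trivially annotated.
- **(I2)** $\rho$ unifies $\tilde E$, no $Z_\beta$ occurs in $\rho\tilde E$, and $\rho\tilde\sigma X=\rho_0X$ for all $X$ in $E_0$.
- **(I3)** If $\mu$ unifies $\tilde E$, then $\mu\tilde\sigma$ unifies $E_0$.
- **(I4)** In each $\rho\tilde X$, every hole occurs at most once, and its arguments are foreign bound variables.
- **(I5)** If $X$ is an identification variable, the head of $\rho\tilde X$ is not a regular parameter.
- **(I6)** If $X$ is an elimination variable, all regular parameters of $\rho\tilde X$ are basic and occur in its body.

We give each head occurrence in a term $\rho\tilde X$ a *weight*. It is 0 for the variables $Z_\beta$, 1 for the first occurrence of each basic parameter, and 2 otherwise. Let $W$ be the total weight over all current variables.

We say that a binding $\delta$ is *realized* if it is the erasure of some $\tilde\delta$ for which there is a remainder $\rho'$ with two properties. First, $\rho'\tilde\delta\tilde X=\rho\tilde X$ for all current $X$. Second, the new variables satisfy (I1) and (I4)–(I6). In that case $\tilde\delta\tilde E$, $\tilde\delta\tilde\sigma$, and $\rho'$ form a state at the node $(\delta E,\delta\sigma)$, and $\rho'\tilde\delta\tilde E=\rho\tilde E$.

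In the next five lemmas, the left side of the selected annotated constraint has body $\tilde F\,\bar d\,\bar s$, and $\rho\tilde F=\lambda\bar e\,\bar x.\,u$. We specify $\rho'$ only on the new variables. In each construction, foreign symbols stay foreign and no hole is duplicated. Except in proper iterations, trivially annotated variables give rise only to trivially annotated ones. This establishes (I1) and (I4).

**Lemma 4.5.** *If the head of $u$ is a regular parameter or a constant of $E_0$, the corresponding projection or imitation is realized, and $W$ decreases.*

*Proof.* If $u$ is an occurrence of a basic parameter, its arguments are among $\bar e$, and we take $\tilde\delta\tilde F=\rho\tilde F$. Otherwise $u=a\,u_1\cdots u_m$, and we take

$$\tilde\delta\tilde F=\lambda\bar e\,\bar x.\,a\,(\tilde F_1\,\bar e\,\bar x)\cdots(\tilde F_m\,\bar e\,\bar x),\qquad\rho'\tilde F_j=\lambda\bar e\,\bar x.\,u_j.$$

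The head of $u$ disappears from the remainder, and no other weight grows. ∎

**Lemma 4.6.** *If a functional parameter occurs in $u$, some proper iteration for $F$ is realized. If a basic parameter occurs twice in $u$, its iteration is realized. In both cases $W$ decreases.*

*Proof.* In the first case, choose an outermost subterm $a\,u_1\cdots u_m$ of $u$ whose head is a functional parameter or a binder constant of $E_0$. Let $\bar w$ be the variables bound in $u$ above it.

By induction along the path from the root, every head above this subterm is foreign or is a constant of order at most 2. Such constants bind nothing, so all of $\bar w$ are foreign. Writing $u=C[a\,u_1\cdots u_m]$, take

$$\tilde\delta\tilde F=\lambda\bar e\,\bar x.\,\tilde H\,\bar e\,\bar x\,\bigl(\lambda\bar w.\,a\,(\tilde G_1\,\bar e\,\bar w\,\bar x)\cdots(\tilde G_m\,\bar e\,\bar w\,\bar x)\bigr),$$

$$\rho'\tilde H=\lambda\bar e\,\bar x\,h.\,C[h\,\bar w],\qquad\rho'\tilde G_j=\lambda\bar e\,\bar w\,\bar x.\,u_j,$$

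with $\bar w$ declared extra. The erasure of $\tilde\delta$ is the iteration of $a$, and the new variables are marked. An occurrence of $a$ of weight 2 is replaced by an occurrence of $h$ of weight 1. No other weight grows.

In the second case, the parameter $x_i$ is not a hole, by (I4). Take $\tilde\delta\tilde F=\lambda\bar e\,\bar x.\,\tilde H\,\bar e\,\bar x\,x_i$. Obtain $\rho'\tilde H$ by replacing the second occurrence of $x_i$ in $u$ with the new parameter. Its weight drops from 2 to 1. ∎

**Lemma 4.7.** *If no functional parameter occurs in $u$ and some regular parameter does not occur in $u$, an elimination is realized, and $W$ is unchanged.*

*Proof.* Let $\bar x'$ be the regular parameters that occur. Take $\tilde\delta\tilde F=\lambda\bar e\,\bar x.\,\tilde G\,\bar e\,\bar x'$ and $\rho'\tilde G=\lambda\bar e\,\bar x'.\,u$. Then $G$ satisfies (I6). ∎

**Lemma 4.8.** *Let the right side have body $\tilde G\,\bar d'\,\bar t$, where $G\ne F$ and $\rho\tilde G=\lambda\bar e'\,\bar y.\,v$. Suppose that in $u$ and $v$ no functional parameter occurs, no basic parameter occurs twice, and no basic parameter is at the root. Then the identification of $F$ and $G$ is realized, and $W$ decreases.*

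*Proof.* Applying $\rho$ to the left side of the constraint gives $u$ with $\bar e$ renamed to $\bar d$ and with the occurrences of basic parameters replaced by terms. Nothing else in $u$ changes. The same holds for $v$.

Traverse $u$ and $v$ together from the root, and stop wherever either has a basic parameter. The two instances are equal. So at every position passed, the heads are either the same symbol or extra parameters $e_k,e'_l$ with $d_k=d'_l$. Let $C$ be the context formed by the positions passed, with a new variable $f_{kl}$ at positions of the second kind. It contains the root.

Let $(u_r,v_r)$ be the pair of subterms at stop $r$, and let $n$ and $m$ be the lengths of $\bar x$ and $\bar y$. Put $\pi r=i$ if $u_r$ is an occurrence of $x_i$. Otherwise $v_r$ is an occurrence of some $y_j$, and we put $\pi r=n+j$. By hypothesis, $\pi$ is injective.

Let $\bar z_r$ list the variables bound in $C$ that occur in $u_r$ or $v_r$. Each of them is an argument of a hole. Indeed, suppose that $u_r=x_i\,\bar w$, the other case being symmetric. A variable bound in $C$ that occurs in $v_r$ outside the holes survives in the common instance, so it must belong to $\bar w$. Hence the variables $\bar z_r$ are foreign by (I4), and there are none if $F$ and $G$ are trivially annotated.

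With $kl$ ranging over the pairs such that $d_k=d'_l$, take

$$\tilde\delta\tilde F=\lambda\bar e\,\bar x.\,\tilde H\,(e_k)_{kl}\,a_1\cdots a_{n+m},\qquad\tilde\delta\tilde G=\lambda\bar e'\,\bar y.\,\tilde H\,(e'_l)_{kl}\,b_1\cdots b_{n+m},$$

$$\rho'\tilde H=\lambda(f_{kl})_{kl}\,\bar h.\,C[h_{\pi r}\,\bar z_r]_r.$$

For $i\le n$, the arguments are defined as follows.

- If $i=\pi r$, take $a_i=\lambda\bar z_r.\,u_r$ and $b_i=\lambda\bar z_r.\,\tilde G_i\,\bar e'\,\bar z_r\,\bar y$, with $\rho'\tilde G_i=\lambda\bar e'\,\bar z_r\,\bar y.\,v_r$.
- Otherwise take $a_i=x_i$ and $b_i=\lambda\bar z.\,\tilde G_i\,\bar e'\,\bar z\,\bar y$, where $\bar z$ matches the extra arguments of $x_i$, if any. Let $\rho'\tilde G_i$ be the constant function with the appropriate value $Z_\beta$.

The arguments with index $n+j$ are defined symmetrically, using variables $\tilde F_j$.

The erasure of $\tilde\delta$ is the identification binding. By β-reduction, $\rho'\tilde\delta\tilde F=\rho\tilde F$ and $\rho'\tilde\delta\tilde G=\rho\tilde G$. Since $C$ contains the root, $H$ satisfies (I5).

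The context $C$ was counted twice in $W$ and is now counted once. Its root is not a $Z_\beta$, by (I2), so it has weight 2. At each stop, one parameter occurrence of weight 1 is replaced by another, and the opposite term moves without gaining weight. Thus $W$ decreases. ∎

**Lemma 4.9.** *Suppose that both heads are $F$, and that all regular parameters are basic and occur in $u$. Then the child given by Decompose carries a state with the same $W$, in which the size of $\rho\tilde E$ is not larger.*

*Proof.* We first change the annotation of $F$. By (I4), all occurrences of $x_i$ in $u$ have the same form $x_i\,\bar w_i$, where $\bar w_i$ is empty unless $x_i$ is a hole. Let $\bar z_i$ list, without repetition, the members of $\bar w_i$ that are bound inside $u$. Obtain $u'$ by replacing each $x_i\,\bar w_i$ with $x_i'\,\bar z_i$. Let $\bar e_0$ list the extra parameters that occur in $u'$. Take

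$$\tilde\delta\tilde F=\lambda\bar e\,\bar x.\,\tilde F'\,\bar e_0\,(\lambda\bar z_1.\,x_1\,\bar w_1)\cdots(\lambda\bar z_n.\,x_n\,\bar w_n),\qquad\rho'\tilde F'=\lambda\bar e_0\,\bar x'.\,u',$$

where $\tilde F'$ is the new annotation of $F$. The erasure of $\tilde\delta$ is the identity. We thus obtain a state at the same node, with the same $W$ and the same $\rho\tilde E$.

The selected constraint now has bodies $\tilde F'\,\bar c\,\bar s'$ and $\tilde F'\,\bar c'\,\bar t'$. The instance of the first is $u'$ with $\bar e_0$ renamed to $\bar c$ and with the body of $\rho's_i'$ at the positions of $x_i'$. In that body, the parameters are renamed to the distinct variables $\bar z_i$. The instance of the second is formed in the same way.

All of $\bar e_0$ and $\bar x'$ occur in $u'$. Equality of the instances therefore gives $\bar c=\bar c'$ and $\rho's_i'=\rho't_i'$ for all $i$.

Replace the constraint by the constraints between $s_i'$ and $t_i'$, under the common prefix. Their erasure is the result of Decompose. Invariant (I3) is preserved because $\bar c=\bar c'$. Their instances are disjoint subterms of the old instance, which gives (I2) and the size bound. ∎

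The last lemma justifies the use of OracleFail on marked constraints.

**Lemma 4.10.** *In every state, $E$ is unifiable.*

*Proof.* Let $\bot$ denote, at each type, the constant function with value $Z_\beta$. Let $t^\bot$ result from $t$ by substituting $\bot$ for all free variables, all constants not in $E_0$, and all loose extra variables.

Define $\rho^\flat X$ from $\rho\tilde X$ as follows. Replace each outermost subterm with a foreign head by the $Z_\beta$ of its type. Then delete the extra parameters and the arguments of holes.

A foreign variable bound inside the body is in scope only below a foreign head. So no outermost foreign head is such a variable. By (I4), the holes outside the replaced subterms are applied only to extra parameters. Hence $(\rho\tilde X\,\bar d)^\bot$ is $\rho^\flat X$ with each hole applied to arguments $\bot$.

By induction on an annotated term $t$, it follows that $(\rho t)^\bot=\rho^\flat|t|$. Applying this to the bodies of the constraints of $\tilde E$ shows that $\rho^\flat$ unifies $E$. ∎

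*Proof of Theorem 4.1.* Each node has finitely many bindings, and oracles return finite sets. So the tree is finitely branching. Every transition is sound, so the leaves and the expansions of their liftings are unifiers.

For completeness, start at the root with trivial annotations and remainder $\rho_0$. We show that every state with $E\neq\varnothing$ has a successor state in which the following tuple is lexicographically smaller:

- **A:** the size of $\rho\tilde E$;
- **B:** the weight $W$;
- **C:** the number of current variables that are not elimination variables;
- **D:** the size of $E$.

Fail and OracleFail do not apply, by Lemma 4.10.

Suppose that Delete or OracleSucc applies. The selected constraint is then unmarked. By (I1), it equals its annotated version up to vacuous binders in the prefix. For Delete, we simply remove it. For OracleSucc, $\rho$ unifies the constraint, so $\rho=\rho'\delta$ on the current variables for some $\rho'$ and some $\delta$ returned by the oracle. We follow the branch for $\delta$ and annotate the fresh variables trivially. Variables not mapped by $\delta$ keep their remainders. In both cases the invariants are preserved and A decreases.

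Otherwise we distinguish cases by the heads of the selected constraint, with $u$ and $v$ as in the lemmas.

**Both heads are rigid.** They are equal. Decompose preserves the invariants and decreases A.

**One head is flex, say $F$, and the other is rigid.**

1. If the head of $u$ is a regular parameter, then $F$ is not an identification variable, by (I5). Lemma 4.5 gives a projection.
2. Otherwise the head of $u$ determines the head of the instance, which must be the rigid head. It cannot be an extra parameter, since extra variables are never heads in $\tilde E$. So it is a constant occurring in $E$, and hence in $E_0$. Lemma 4.5 gives an imitation.

**Both heads are the variable $F$.**

3. If a functional parameter occurs in $u$, then $F$ is not an elimination variable, by (I6). Lemma 4.6 gives a proper iteration.
4. Otherwise, if some regular parameter does not occur in $u$, then again $F$ is not an elimination variable. Lemma 4.7 gives an elimination.
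5. Otherwise Lemma 4.9 applies.

**The heads are different variables.**

6. If $u$ or $v$ is an occurrence of a basic parameter, the corresponding variable is not an identification variable, by (I5). Lemma 4.5 gives a JP-style projection.
7. Otherwise, if $u$ or $v$ contains a functional parameter or a repeated basic parameter, Lemma 4.6 gives an iteration.
8. Otherwise Lemma 4.8 gives the identification.

In each case the transition is one that the procedure offers. Bindings leave A unchanged. Eliminations also preserve B and decrease C, while all other bindings decrease B. In case 5, A does not grow, B and C are unchanged, and D decreases.

We therefore reach a state with $E=\varnothing$, and hence a leaf $\sigma$. By (I3), $\tilde\sigma$ unifies $E_0$, and by (I2), $\rho_0\preceq\tilde\sigma$. If the leaf is unmarked, then $\tilde\sigma=\sigma$ by (I1). If it is marked, Lemma 4.3 gives $\rho_0\preceq\hat\sigma[\xi_k]$ for some $k$. This proves completeness.

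For claim 1, let $N$ count the bindings on this branch other than eliminations, and let $W'$ be the final weight. Without oracles $W$ never grows, so $N+W'\le2|\rho_0|$.

Each elimination creates an elimination variable, whose remainder has positive weight by (I2). That variable either stays current or is mapped by one of the $N$ other bindings, each of which maps at most two variables. There are thus at most $2N+W'$ eliminations. The total number of bindings is at most $3N+W'\le6|\rho_0|$.

For claim 2, inspect the bindings. Each parameter or result type of a fresh variable is a subexpression of a parameter or result type of a variable being mapped, or of the type of a constant of $E_0$. A parameter type taken from a constant is either an argument type of one of its arguments or the base type added by an iteration. In a problem of order $n$, it therefore has order less than $n$. ∎

**Corollary 4.11.** *Let $E_0$ have order 2, and let the oracles introduce only variables of order at most 2. Then VBN's procedure remains complete if its iterations are restricted to $F\mapsto\lambda\bar x.\,H\,\bar x\,x_i$. In particular, $E_0$ has a CSU whose free variables all have order at most 2.*

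*Proof.* No variable in our tree has a functional parameter. So there are no proper iterations and no marks. Our tree is VBN's tree with the stated restriction, and its leaves form a CSU by Theorem 4.1. ∎

## 5. Two Limits

One might hope to dispense with lifting and to extend Corollary 4.11 to all orders, perhaps with a weaker bound on the order of the unifiers. This fails already for the third-order problem (1), which has no constants and no repeated variables.

**Theorem 5.1.** *Every CSU of (1) contains free variables or constants of arbitrarily high order. Moreover, every base type occurs in the type of one of the symbols in it.*

*Proof.* For a type $\tau$, and with $p:\tau\to\iota$ and $q:\tau$, let $\rho_\tau$ be the unifier

$$F\mapsto\lambda z.\,P\,(\lambda p.\,Q\,(\lambda q.\,z\,(p\,q))),\quad A\mapsto\lambda x.\,P\,(\lambda p.\,x),\quad B\mapsto\lambda x.\,Q\,(\lambda q.\,x).$$

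Suppose that $\rho_\tau=\theta\sigma$ on $F,A,B$ for a unifier $\sigma$. Abstract each occurrence of $x$ in $\sigma A$ and $\sigma B$ over the variables bound above it in the body. This gives closed terms $C$ and $D$ with

$$\sigma A=\lambda x.\,C\,(\lambda\bar u_i.\,x)_i,\qquad\sigma B=\lambda x.\,D\,(\lambda\bar w_j.\,x)_j.$$

Since $\sigma$ unifies (1), replacing the outermost subterms $z\,t$ in the body of $\sigma F$ by $v$ yields $\sigma A\,(\sigma B\,v)$. Hence there are terms $t_{ij}$ with

$$\sigma F=\lambda z.\,C\,\bigl(\lambda\bar u_i.\,D\,(\lambda\bar w_j.\,z\,t_{ij})_j\bigr)_i.$$

The equations $\theta\sigma A=\rho_\tau A$ and $\theta\sigma B=\rho_\tau B$ force

$$\theta C=\lambda\bar h.\,P\,(\lambda p.\,h_i\,\bar r),\qquad\theta D=\lambda\bar k.\,Q\,(\lambda q.\,r')$$

for some $i$, $\bar r$, and $r'$. It follows that $\theta\sigma F=\lambda z.\,P\,(\lambda p.\,\theta D\,\bar g)$, where the terms $\bar g$ have no loose variables other than $z$ and $p$.

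Compare this with $\rho_\tau F$, and substitute the identity for $z$. We obtain

$$(\lambda\bar k\,q.\,r')\,\bar g'=p,$$

where $\lambda\bar k\,q.\,r'$ is closed and only $p$ is loose in $\bar g'$.

Now take any full set-theoretic model with nonempty base sets, and fix values for the free variables and constants. Let $\bar\omega_j$ be the types of $\bar w_j$. By the last equation, $p\mapsto\bar g'$ is an injection

$$[\![\tau\to\iota]\!]\hookrightarrow\prod_j[\![\bar\omega_j\to\iota]\!].$$

If every base type denotes $\mathbb N$, a type of order $n$ has cardinality $\beth_{n-1}$. So some type in some $\bar\omega_j$ has at least the order of $\tau$.

If $\tau$ is a base type other than $\iota$, let it denote a set of cardinality $\beth_\omega$ instead. The injection then shows that $\tau$ occurs in some $\bar\omega_j$.

Finally, the type of a variable bound in the body of $\sigma B$ is a subexpression of the type of a free variable or constant of $\sigma B$. Both claims follow. ∎

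Suppose that the variables $\bar y$ in VBN's iteration are limited to order $N$. Without oracles, all variables arising from (1) then have order at most $N+2$. By Theorem 5.1, the procedure becomes incomplete. The same happens if a base type other than $\iota$ is excluded from the types of $\bar y$. By contrast, every $\rho_\tau$ is an instance of an expansion of the single lifting in Example 3.1.

One might also hope for a complete procedure that returns no redundant unifiers. VBN observe that the second-order problem $F\,X\overset?=G\,\mathsf a$ has only infinite CSUs. More is true.

**Theorem 5.2.** *In every CSU of $F\,X\overset?=G\,\mathsf a$, where $X,\mathsf a:\iota$ and $F,G:\iota\to\iota$, every element is an instance of another element. Hence this problem has no minimal CSU.*

*Proof.* Let $\sigma$ be a unifier, with $\sigma F=\lambda x.\,u$ and $\sigma G=\lambda y.\,v$. Traverse $u$ and $v$ together, and stop where $u$ has $x$ or $v$ has $y$. The heads passed agree.

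If $u$ has $x$ at a stop, the opposite term is $\sigma X$ with some occurrences of $\mathsf a$ replaced by $y$. At every other stop, the pair is $(\mathsf a,y)$. Let $v_1,\dots,v_k$ be the distinct terms opposite $x$, and put $\nu(\sigma)=k$. For some closed term $C$,

$$\sigma F=\lambda x.\,C\,\mathsf a\,x\cdots x,\qquad\sigma G=\lambda y.\,C\,y\,v_1\cdots v_k.$$

The parameters of $C$ have base type. So in an instance $\theta\sigma$, every term opposite $x$ is one of the $\theta v_i$. Thus $\nu(\theta\sigma)\le\nu(\sigma)$.

Let $\bar c_1,\dots,\bar c_{2^n}$ list $\{\mathsf a,y\}^n$, and let $\sigma_n$ be the unifier

$$X\mapsto J\,\mathsf a\cdots\mathsf a,\qquad F\mapsto\lambda x.\,H\,\mathsf a\,x\cdots x,\qquad G\mapsto\lambda y.\,H\,y\,(J\,\bar c_1)\cdots(J\,\bar c_{2^n}).$$

It has $\nu(\sigma_n)=2^n$.

If $\mathsf a$ occurs at most $n$ times in $\sigma X$, then $\sigma\preceq\sigma_n$. To see this, map $J$ to $\sigma X$ with the occurrences of $\mathsf a$ abstracted separately. Each $v_i$ is then the image of some $J\,\bar c_l$. Map $H$ to the function that applies $C$ to its first argument and to these selected arguments.

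Now let $\sigma$ belong to a CSU, and choose such an $n$ with $2^n>\nu(\sigma)$. The CSU contains some $\sigma'$ with $\sigma_n\preceq\sigma'$. Then $\sigma\preceq\sigma'$, and $\sigma'\ne\sigma$ because $\nu(\sigma')\ge2^n$. ∎

## 6. Discussion and Related Work

The closest work is [JP76] and [VBN21]. The transitions, the bindings other than our form of iteration, and the use of elimination and identification variables come from there. So do the remainder argument and the idea of iterating until identification applies. Our additions are lifting, the annotated derivation, and the resulting bounds. Passing the names in scope to a variable is a form of raising [Mil92].

Among the other procedures that enumerate CSUs, that of Snyder and Gallier [SG89] guesses heads of arbitrary type for flex-flex pairs. Finite branching as such was achieved by Dougherty [Dou93], who translates to combinators and uses type variables that are instantiated during the search. Our opaque types resemble his type variables, but they appear only after the search, which is monomorphic and confined to the types of the input.

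For fragments, stronger guarantees are available. Patterns have MGUs [Mil91], and the solid problems treated in [VBN21] have finite CSUs. Niederhauser and Middeldorp [NM26] recently gave a finitely branching procedure that yields minimal CSUs for deterministic higher-order patterns. Theorem 4.1 places no restriction on the input.

Pietrzykowski [Pie73] treated full unification within a second-order language. Corollary 4.11 also covers unifiers that use symbols of arbitrary order. For mere unifiability, passing to higher orders is conservative [SG89, SF20]. Corollary 4.11 and Theorem 5.1 show that the analogous statement for CSUs holds at order two and fails at order three.

The last step in the proof of Theorem 5.1 is a version of the known fact that a retract of a type cannot have higher order [dLPS92]. The nonexistence of minimal CSUs goes back to Gould and Huet [Gou66, Hue76], and the standard example is of third order. We are not aware of an earlier second-order example.

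## 7. Conclusion

Complete higher-order unification does not require a search over types. A finitely branching search over the types of the problem finds enough solutions, and pattern unification restores their missing binders. Expanding these binders is needed at third order and not at second order.

Two matters remain open. We do not know whether Delete and OracleSucc can safely be applied to marked constraints. We have also not implemented the procedure, so we make no claim about its performance in a prover.
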